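\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Jj}{\mathcal{J}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}
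\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\indeg}{indeg}

\begin{document}

\title[Segre products without small Cohen--Macaulay modules]{Segre products of Gorenstein rings\\ without small Cohen--Macaulay modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Segre product, maximal Cohen--Macaulay module, arithmetically Cohen--Macaulay sheaf}
\subjclass[2020]{Primary: 13C14; Secondary: 13D45, 14F06, 14M05}

\begin{abstract}
We show that Hochster's small Cohen--Macaulay conjecture fails for Segre products of Cohen--Macaulay rings. For each $p\ge 2$ we construct a standard graded normal Gorenstein domain $A$ of dimension $12$ over $\CC$ such that, for every standard graded algebra $B$ of dimension $p$, the completion of the Segre product $A\# B$ has no maximal Cohen--Macaulay module. In particular, there is a normal arithmetically Gorenstein variety $X$ for which $X\times\PP^1$, in its Segre embedding, carries no arithmetically Cohen--Macaulay sheaf.
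\end{abstract}

\maketitle

\section{Introduction}

Many arguments in commutative algebra that are designed for Cohen--Macaulay rings need only one Cohen--Macaulay module of full dimension. For this reason Hochster asked whether every complete local domain has a finitely generated module of this kind; see \cite{Ho1}. The expected positive answer became known as the \emph{small Cohen--Macaulay conjecture}.

\begin{definition}
A finitely generated module $M\ne 0$ over a noetherian local ring $R$ is \emph{maximal Cohen--Macaulay} (MCM) if its depth is $\dim R$. A coherent sheaf $\Ee\neq 0$ on an embedded projective variety $X$ is \emph{arithmetically Cohen--Macaulay} (aCM) if its stalks are MCM and $H^i(\Ee(t))=0$ whenever $0<i<\dim X$ and $t\in\ZZ$.
\end{definition}

The classical way to leave the class of Cohen--Macaulay rings is to form the \emph{Segre product}
\[
A\# B=\bigoplus_{t\ge 0}A_t\otimes B_t
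\]
of two graded rings in that class. If $A$ and $B$ are standard graded normal Cohen--Macaulay domains over $\CC$ of dimension at least two, then $A\#B$ is a normal domain that is Cohen--Macaulay away from its vertex. By Goto and Watanabe \cite{GW}, it is Cohen--Macaulay at the vertex only if both $a$-invariants $a(A)$ and $a(B)$ are negative. These rings have therefore served as a test case for the conjecture. A shift of $B$ gives an MCM module of rank one when $a(A)+a(B)\le -2$. Hanes \cite{Ha} proved that $A\#B$ has an Ulrich module, and hence an MCM module, if both factors have Ulrich modules; by \cite{HUB} this covers products of complete intersections. Ma \cite{Ma} found Segre products of complete intersections with no MCM module of rank one. Over a perfect field of positive characteristic, all Segre products of Cohen--Macaulay standard graded domains have MCM modules, by the Frobenius argument of Hartshorne, Peskine--Szpiro and Hochster; see \cite{Ho2}.

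The general conjecture was disproved in 2026. Anghel \cite{An} found polarized complex surfaces with no aCM bundles, and the nonexistence of MCM modules over completed cones was then obtained by Chen \cite{Ch}, in \cite{OAI}, and by Anghel and Chindea \cite{AC}; a survey is \cite{An2}. The higher dimensional counterexamples in \cite{AC} include cones over products $Y\times\PP^m$, but there the cone over $Y$ is already a counterexample. The numerical criterion behind these results is never satisfied by a product of two smooth varieties with Cohen--Macaulay cones; see Remark \ref{numerical}. To our knowledge, the case of Segre products of Cohen--Macaulay rings has remained undecided in characteristic zero.

We settle this case in the negative. Throughout, the ground field is $\CC$. A \emph{positively graded} ring is a finitely generated graded algebra $\bigoplus_{t\ge0}A_t$ with $A_0=\CC$, and it is \emph{standard graded} if it is generated by $A_1$. The letter $\mm$ denotes the irrelevant or maximal ideal of the ring at hand, and a hat denotes completion at $\mm$.

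\begin{theorem}\label{main}
For each integer $p\ge 2$ there is a standard graded normal Gorenstein domain $A$ of dimension $12$ with the following property: for every standard graded ring $B$ of dimension $p$, the completion of $A\# B$ has no MCM module.
\end{theorem}

No grading is assumed on the modules. Taking $p=2$ gives a counterexample of the form $A\#\CC[u_1,u_2]$, which is the type of product studied in \cite{Ma}. Taking $p=12$ gives one of the form $A\#A$. Thus the existence of MCM modules, unlike that of Ulrich modules, is not preserved by Segre products.

The proof has three parts. In Section \ref{secQ} we start from a known counterexample and obtain a three-dimensional ring $Q$ over which no reflexive module has its second local cohomology killed by small powers of the parameters. In Section \ref{secT} we work with MCM modules over a fixed Segre--Veronese cone. We show that an endomorphism with poles acts on certain cohomology groups like a regular one, provided that its polar part is $\mm$-adically small; how small it must be does not depend on the module. In Section \ref{secA} we adjoin variables to $Q$ and twist its eigenspaces by acyclic line bundles on a projective space, which produces a Cohen--Macaulay ring. We grade this ring so that one variable has a very large weight. The three parts are put together in Section \ref{secSegre}. The elements of $Q$ define operators with poles on any module over the Segre product, the large weight makes their polar parts small, and an MCM module would therefore yield a $Q$-module of the kind excluded in Section \ref{secQ}.

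For a graded module $M$, let $\indeg M$ be the least degree of a nonzero element and let $\reg M$ be the Castelnuovo--Mumford regularity. Theorem \ref{main} has the following consequences for graded modules.

\begin{corollary}\label{cor}
Let $A$ be as in Theorem \ref{main}, and let $X=\Proj A$, a normal arithmetically Gorenstein variety of dimension $11$.
\begin{itemize}
\item[(i)] For every embedded projective variety $Z$ of dimension $p-1$, the Segre embedding of $X\times Z$ carries no aCM sheaf.
\item[(ii)] Every graded MCM $A$-module $M$ satisfies $\reg M-\indeg M\ge p+11$.
\end{itemize}
\end{corollary}

\begin{remark}
The ring $A$ has to depend on $p$. Indeed, for a fixed $A$ and $p\ge a(A)+2$, the ring $A\#\CC[u_1,\dots,u_p]$ has an MCM module of rank one. We leave two questions open.
\begin{itemize}
\item Can $X$ be chosen smooth?
\item What is the least possible dimension of $A$? We have not tried to lower the number $12$.
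\end{itemize}
\end{remark}

\section{Cones over Hirzebruch--Kummer surfaces}\label{secQ}

In this section we construct the three-dimensional ring $Q$.

\begin{proposition}\label{propQ}
For each integer $c\ge1$ there are a positively graded normal domain $Q$ of dimension three, a finite abelian group $G$ generated by eight elements and acting on $Q$ by graded automorphisms, and a system of parameters $y_1,y_2,y_3\in Q_1$ consisting of eigenvectors for $G$, such that:
\begin{itemize}
\item[(i)] $H^2_\mm(Q)_t=0$ for $t<0$, and $H^2_\mm(Q)_0^G=H^3_\mm(Q)_0^G=0$;
\item[(ii)] there is no finitely generated reflexive $\widehat Q$-module $N\ne0$ with $(y_1^c,y_2^c,y_3^c)H^2_\mm(N)=0$.
\end{itemize}
\end{proposition}

The input is the following estimate, in which $\ell$ denotes length.

\begin{theorem}[{\cite[Corollary 2.3(b)]{AC}}]\label{ACthm}
Let $Y$ be a smooth connected complex projective surface, and let $H$ be an ample globally generated divisor with $H^2<K_Y^2-8\chi(\Oo_Y)$. There is a constant $\eta>0$ such that every finitely generated module $N$ over the completion of $\bigoplus_{t\ge0}H^0(\Oo_Y(tH))$ satisfies $\ell(H^2_\mm(N))\ge\eta\rank N$.
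\end{theorem}

We apply it to one surface, the Kummer cover of exponent six attached to the complete quadrangle \cite{Hi}, with the polarization found in \cite{An}. Namely, $Y$ is the blow-up of the singular points of
\[
\{v_3^6=v_0^6-v_1^6,\quad v_4^6=v_0^6-v_2^6,\quad v_5^6=v_1^6-v_2^6\}\subset\PP^5,
\]
and $H$ is three times the hyperplane class minus the reduced exceptional divisor. The surface $Y$ is smooth and connected, $H$ is ample and globally generated, and $K_Y\sim4H$, $H^2=1080$, $\chi(\Oo_Y)=1926$; see \cite{An,Ch}. Hence $K_Y^2-8\chi(\Oo_Y)=1872>H^2$. For this surface and for reflexive modules, which is the only case we need, the estimate was first given by Chen \cite{Ch}, with $\eta=99$.

\begin{lemma}\label{length}
For each $c\ge1$ there is a constant $\kappa(c)$ such that every finitely generated reflexive module $N$ over $S=\CC[[y_1,y_2,y_3]]$ with $(y_1^c,y_2^c,y_3^c)H^2_\mm(N)=0$ satisfies $\ell(H^2_\mm(N))\le\kappa(c)\rank N$.
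\end{lemma}

\begin{proof}
Let $r=\rank N$. Since $N$ has depth at least two, it has a minimal resolution $0\to S^\mu\to S^{\mu+r}\to N\to0$. The Matlis dual of $H^2_\mm(N)$ is $\Ext^1_S(N,S)=S^\mu/Z$, where $Z\subseteq\mm S^\mu$ is generated by $\mu+r$ elements. The hypothesis gives $\ell(S^\mu/Z)\le c^3\mu$. For each $j\ge1$ we get
\[
(\mu+r)\binom{j+2}{3}\ge\ell(Z/\mm^jZ)\ge\ell(S^\mu/\mm^{j+1}S^\mu)-\ell(S^\mu/Z)\ge\mu\binom{j+3}{3}-c^3\mu .
\]
Thus $r\binom{j+2}{3}\ge\mu\bigl(\binom{j+2}{2}-c^3\bigr)$. For $j=c^3$ the right hand side is at least $\mu$, so we may take $\kappa(c)=c^3\binom{c^3+2}{3}$.
\end{proof}

\begin{remark}\label{roots}
Let $C$ be a positively graded normal domain, and let $f_1,\dots,f_k$ be homogeneous elements of positive degree whose product has reduced divisor. Then $C[t_1,\dots,t_k]/(t_1^m-f_1,\dots,t_k^m-f_k)$ is a normal domain. Indeed, it is free over $C$, so it satisfies $(S_2)$, and it is regular in codimension one. It is therefore normal. It is connected because it has a positive grading.
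\end{remark}

The proof of Proposition \ref{propQ} consists in extracting roots of parameters; compare the power substitutions in \cite[Section 9]{AC}.

\begin{proof}[Proof of Proposition \ref{propQ}]
Let $Q'=\bigoplus_{t\ge0}H^0(\Oo_Y(tH))$, a normal domain with $H^i_\mm(Q')_t=H^{i-1}(\Oo_Y(tH))$ for $i=2,3$. The group $G'=\mu_6^5$ acts by scaling $v_1,\dots,v_5$. The action lifts to $Y$ and to $\Oo_Y(H)$, and so to $Q'$. The quotient $Y/G'$ is birational to $\PP^2$ and has rational singularities. Hence $H^1(\Oo_Y)^{G'}=H^2(\Oo_Y)^{G'}=0$. Kodaira vanishing gives $H^2_\mm(Q')_t=0$ for $t<0$.

Choose $h>0$ such that the $G'$-invariant sections of $hH$ have no base point, and let $f_1,f_2,f_3$ be three general invariant sections. They form a system of parameters of $Q'$, and their product has reduced divisor by Bertini's theorem. For a positive multiple $m$ of $h$ set
\[
Q=Q'[y_1,y_2,y_3]/(y_1^m-f_1,\ y_2^m-f_2,\ y_3^m-f_3),\qquad G=G'\times\mu_m^3,
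\]
where $y_i$ has degree one, $Q'_t$ is placed in degree $tm/h$, and $\mu_m^3$ scales the $y_i$. By Remark \ref{roots}, $Q$ is a normal domain. We have $H^i_\mm(Q)=\bigoplus_{0\le\alpha_j<m}y^\alpha H^i_\mm(Q')$, and the $\mu_m^3$-invariant part is the summand with $\alpha=0$. This proves (i).

Let $d$ be the rank of $Q'$ over $\CC[f_1,f_2,f_3]$. Suppose that $N$ is a module as in (ii), and let $r>0$ be its rank over $\CC[[y_1,y_2,y_3]]$. It is reflexive over this ring and over $\widehat{Q'}$, and its rank over $\widehat{Q'}$ is $m^3r/d$. Theorem \ref{ACthm} and Lemma \ref{length} give
\[
\eta m^3r/d\le\ell(H^2_\mm(N))\le\kappa(c)r .
\]
So (ii) holds as soon as $m^3>d\kappa(c)/\eta$.
\end{proof}

\section{Segre--Veronese cones}\label{secT}

In this section we fix positive integers $l$ and $\delta$, and consider the ring
\[
T=\bigoplus_{j\ge0}\CC[z_1,z_2,z_3]_j\otimes\CC[w_0,\dots,w_l]_{j\delta},
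\]
the cone over $\PP^2\times\PP^l$ embedded by $\Oo(1,\delta)$. It is a Cohen--Macaulay domain of dimension $l+3$ with an isolated singularity. Let $U$ be the punctured spectrum of $\widehat T$, let $\rho:U\to\PP^l$ be the natural flat morphism, and set $\Oo_U(i)=\rho^*\Oo_{\PP^l}(i)$. Flat base change from the punctured cone gives, for every vector bundle $\Vv$ on $\PP^l$,
\begin{equation}\label{sections}
H^0(U,\rho^*\Vv)=\prod_{j\ge0}\CC[z]_j\otimes H^0(\PP^l,\Vv(j\delta)).
\end{equation}
In particular, each $w_i$ is a section of $\Oo_U(1)$ and each $z_i$ is a section of $\Oo_U(-\delta)$.

Let $P\subset U$ be the fibre of $\rho$ defined by $w_1=\dots=w_l=0$. It is the punctured spectrum of $\CC[[\zeta_1,\zeta_2,\zeta_3]]$, where $\zeta_i=z_iw_0^\delta$. We always trivialize $\Oo_U(1)_{|P}$ by $w_0$. An MCM $\widehat T$-module $M$ defines a vector bundle $\Mm$ on $U$, with $H^0(U,\Mm)=M$ and
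\begin{equation}\label{vanishing}
H^i(U,\Mm)=0\qquad\text{for }1\le i\le l+1 .
\end{equation}

\begin{proposition}\label{propT}
There is a positive integer $b=b(l,\delta)$ with the following property. Let $M$ be any MCM $\widehat T$-module, and let $\sigma:\Mm\to\Mm(\delta-l)$ be a homomorphism such that
\begin{equation}\label{small}
\beta(\sigma\alpha)\in w_0^\delta H^0(\Oo_U(-l))+\mm^bH^0(\Oo_U(\delta-l))
\end{equation}
for all $\alpha\in M$ and $\beta\in\Hom_{\widehat T}(M,\widehat T)$. Then $(\sigma_{|P})^l$ acts as zero on $H^1(P,\Mm_{|P})$.
\end{proposition}

Condition \eqref{small} says that the matrix coefficients of the rational map $\sigma/w_0^\delta$ are regular up to terms of order $b$. We need two lemmas in order to pass from the coefficients to the map itself. The first is the usual argument with the Noether different; see \cite[Chapter 6]{Yo}.

\begin{lemma}\label{different}
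There is an integer $a_0\geq 1$ such that, for every MCM $\widehat T$-module $M$ and every $f\in\mm^{a_0}$, multiplication by $f$ on $M$ factors through a free module of finite rank.
\end{lemma}

\begin{proof}
The elements $f$ that have this property for all $M$ form an ideal. Let $T'\subset T$ be a Noether normalization by linear forms. Suppose that $\sum t_i\otimes t_i'\in T\otimes_{T'}T$ annihilates the kernel of the multiplication map, and set $f=\sum t_it_i'$. Then $\alpha\mapsto\sum t_i\otimes t'_i\alpha$ is a $\widehat T$-linear map $M\to\widehat T\otimes_{\widehat{T'}}M$, whose composite with the multiplication map to $M$ is $f$. The target is free, because $M$ is free over $\widehat{T'}$. The elements $f$ so obtained form the Noether different of $T$ over $T'$, whose zero set is the ramification locus. Since $\Proj T$ is smooth, every point of $\Spec T$ other than the vertex is unramified for some choice of $T'$. Hence these ideals together generate an ideal containing a power of $\mm$.
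\end{proof}

The second lemma is a form of colon capturing, of a type familiar in the theory of generalized Cohen--Macaulay modules; compare \cite{Tr}. For a sequence $\theta=(\theta_1,\dots,\theta_k)$ we write $\theta^m=(\theta_1^m,\dots,\theta_k^m)$.

\begin{lemma}\label{colon}
Let $V$ be a finitely generated module of dimension $k\ge1$ over a noetherian local ring, and let $\theta$ be a system of parameters for $V$. Assume that $H^0_\mm(V)=0$ and that $\mm^aH^i_\mm(V)=0$ for $i<k$, where $a\geq 1$. If $v\in V$ satisfies $(\theta_1\cdots\theta_k)^av\in(\theta^{(k+1)a})V$, then $v\in(\theta^a)V$.
\end{lemma}

\begin{proof}
Let $K(\theta^m)$ be the Koszul complex. Since $K(\theta^m)\otimes V$ has homology of finite length, it is quasi-isomorphic to $K(\theta^m)\otimes R\Gamma_\mm(V)$. The truncations of $R\Gamma_\mm(V)$ give a filtration
\[
0=F_0(m)\subseteq F_1(m)\subseteq\dots\subseteq F_k(m)=V/(\theta^m)V,
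\]
in which $F_j(m)/F_{j-1}(m)$ is a subquotient of the Koszul homology $H_j(\theta^m;H^j_\mm(V))$. The submodule $F_{k-1}(m)$ is the kernel of the edge map
\[
V/(\theta^m)V\longrightarrow H_k(\theta^m;H^k_\mm(V))\subseteq H^k_\mm(V),
\]
which is, up to sign, the canonical map $v\mapsto[v/(\theta_1\cdots\theta_k)^m]$. So the hypothesis on $v$ implies that its class lies in $F_{k-1}(ka)$.

The projection $V/(\theta^{m+a})V\to V/(\theta^m)V$ is induced by the map $K(\theta^{m+a})\to K(\theta^m)$ that multiplies the basis vector indexed by $J\subseteq\{1,\dots,k\}$ by $\prod_{i\in J}\theta_i^a$. For $1\le j<k$ this map is zero on $K_j(\theta^{m+a})\otimes H^j_\mm(V)$. Hence the projection sends $F_j(m+a)$ into $F_{j-1}(m)$. After $k-1$ such steps, the class of $v$ lies in $F_0(a)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propT}]
We first choose $b$. Let $\Ee=\Mm\otimes\Mm^\vee$ and $k=l+2$, and define $V$ by the exact sequence
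\begin{equation}\label{defV}
0\longrightarrow H^0(\Ee(-l))\xrightarrow{\ w_0^\delta\ }H^0(\Ee(\delta-l))\longrightarrow V\longrightarrow0 .
\end{equation}
The first two modules are finitely generated of depth at least two, so $H^0_\mm(V)=0$. The module $V$ has dimension $k$, and it is killed by $I=(\zeta_1,\zeta_2,\zeta_3)$, because $\zeta_i=w_0^\delta z_i$. By the K\"unneth formula, $H^i(\Oo_U(j))$ has finite length for $0<i<k$ and every $j$. By Lemma \ref{different}, multiplication on $\Ee$ by an element of $\mm^{2a_0}$ factors through a trivial bundle. Hence $H^i(\Ee(j))$ is killed by $\mm^{2a_0}$ times the annihilator of $H^i(\Oo_U(j))$. The local cohomology sequence of \eqref{defV} now gives an integer $a\ge2a_0$, independent of $M$, such that $\mm^aH^i_\mm(V)=0$ for $i<k$. Since $H^1(P,\Oo_P)=0$, Lemma \ref{different} also gives
\begin{equation}\label{killP}
\mm^aH^1(P,\Mm_{|P})=0 .
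\end{equation}
Fix a system of parameters $\theta$ for the $k$-dimensional ring $\widehat T/I$, and choose $b$ such that $\mm^b\subseteq I+(\theta^{(k+1)a})$. This choice depends only on $l$ and $\delta$.

Next we replace $\sigma$ by a multiple of $w_0^\delta$. For $f,f'\in\mm^{a_0}$, Lemma \ref{different} allows us to write $f\cdot\mathrm{id}_M=\sum_i\alpha_i\otimes\beta_i$ and $f'\cdot\mathrm{id}_M=\sum_j\alpha'_j\otimes\beta'_j$, with $\alpha_i,\alpha'_j\in M$ and $\beta_i,\beta'_j\in\Hom(M,\widehat T)$. Then
\[
ff'\sigma=\sum_{i,j}\beta'_j(\sigma\alpha_i)\,(\alpha'_j\otimes\beta_i).
\]
By \eqref{small}, the class $v\in V$ of $\sigma$ satisfies $\mm^{2a_0}v\subseteq\mm^bV\subseteq(\theta^{(k+1)a})V$. Lemma \ref{colon} gives $v\in\mm^aV$. In other words, there is a homomorphism $\varphi:\Mm\to\Mm(-l)$ with
\[
\sigma-w_0^\delta\varphi\in\mm^aH^0(\Ee(\delta-l)).
\]
Set $\Phi=w_0^l\varphi$, an endomorphism of $\Mm$. Since $w_0$ is our trivializing section on $P$, it follows from \eqref{killP} that $\sigma_{|P}$ and $\Phi_{|P}$ act in the same way on $H^1(P,\Mm_{|P})$.

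Finally, consider the Koszul resolution on $w_1,\dots,w_l$:
\[
0\to\Mm(-l)\to\dots\to\Mm(-j)^{\oplus\binom lj}\to\dots\to\Mm\to\Mm_{|P}\to0 .
\]
It gives a $\Phi$-stable filtration of $H^1(P,\Mm_{|P})$ whose graded pieces are subquotients of the modules $H^{j+1}(U,\Mm(-j))^{\oplus\binom lj}$, for $0\le j\le l$. The piece with $j=0$ vanishes by \eqref{vanishing}. For $1\le j\le l$, the action of $\Phi$ on $\Mm(-j)$ factors as
\[
\Mm(-j)\xrightarrow{\ w_0^j\ }\Mm\xrightarrow{\ w_0^{l-j}\varphi\ }\Mm(-j),
\]
and so it is zero on $H^{j+1}$, again by \eqref{vanishing}. Thus $\Phi$ kills each of the $l$ remaining pieces, and $\Phi^l$ kills $H^1(P,\Mm_{|P})$.
\end{proof}

\section{Cohen--Macaulay rings from abelian covers}\label{secA}

From now on we fix $p\ge2$ and make the following choices, in this order.
\begin{itemize}
\item Set $l=p+8$ and $c=l(l+1)$.
\item Take $Q$, $G$ and $y_1,y_2,y_3$ from Proposition \ref{propQ} for this $c$.
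\item Take a multiple $\delta\ge l+10$ of $|G|$ such that $H^2_\mm(Q)_t=H^3_\mm(Q)_t=0$ for all $t\ge\delta$. Set $z_i=y_i^\delta$.
\item Take $b=b(l,\delta)$ from Proposition \ref{propT}, and set $D=b\delta+1$.
\end{itemize}

Let $\Lambda=\ZZ/\delta\oplus\Hom(G,\CC^*)$. We write its elements as $\lambda=(r,\chi)$ with $0\le r<\delta$. Then $Q=\bigoplus_{\lambda\in\Lambda}Q^\lambda$, where $Q^\lambda$ is the $\chi$-eigenspace of $\bigoplus_jQ_{r+j\delta}$. Note that $z_i\in Q^0$. Since $\Lambda$ has nine generators and is killed by $\delta$, we may fix an embedding
\[
\Lambda\hookrightarrow\Bigl\{v\in(\ZZ/\delta)^{10}\ \Big|\ \sum v_i=0\Bigr\}\cong(\ZZ/\delta)^9 .
\]
Let $e(\lambda)\in\{0,\dots,\delta-1\}^{\delta+10}$ be the vector whose first $\delta$ entries are all equal to $r$, and whose last ten entries represent the image of $\lambda$. The map $e$ is additive modulo $\delta$. Let $n(\lambda)$ be the sum of the entries of $e(\lambda)$ divided by $\delta$. This is an integer, and
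\begin{equation}\label{nu}
n(\lambda)=r+\nu(\lambda),\qquad\text{where }\nu(0)=0\text{ and }1\le\nu(\lambda)\le9\text{ for }\lambda\ne0 .
\end{equation}
The reason for these choices is that $\Oo_{\PP^9}(-\nu(\lambda))$ has no cohomology when $\lambda\ne0$.

Take new variables $x_0,\dots,x_9$, and set
\[
g_j=x_0+j\,z_1^bx_1^D\quad(1\le j\le\delta+10),\qquad C=Q[x_0,\dots,x_9][s_1,\dots,s_{\delta+10}]/(s_j^\delta-g_j)_j .
\]
Writing $\CC[x]_i$ for the forms of ordinary degree $i$, we define
\begin{equation}\label{defA}
A^\circ=\bigoplus_{\lambda\in\Lambda}\ s^{e(\lambda)}\bigoplus_{t\ge0}Q^\lambda_t\otimes\CC[x]_{t-n(\lambda)}\ \subset\ C .
\end{equation}
Give $Q$ weight $0$, the variables $x_1,\dots,x_9$ weight $1$, the variable $x_0$ weight $D$, and each $s_j$ weight $D/\delta$. The relations $s_j^\delta=g_j$ are homogeneous for these weights. We regard $A^\circ$ as graded by weight.

\begin{proposition}\label{propA}
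$A^\circ$ is a positively graded normal Cohen--Macaulay domain of dimension $12$. It is finite over its subring $\bigoplus_{j\geq 0}\CC[z]_j\otimes\CC[x]_{j\delta}$.
\end{proposition}

\begin{proof}
The $g_j$ generate distinct prime ideals of $Q[x]$. They are homogeneous for the positive grading that extends the given grading of $Q$ by $\deg x_0=b\delta+D$ and $\deg x_i=1$ for $i>0$. So $C$ is a normal domain by Remark \ref{roots}.

The ring $C$ is also graded by $\ZZ\oplus(\ZZ/\delta)^{\delta+10}$. Here $Q^\lambda_t$ has degree $(\delta t,-e(\lambda))$, each $x_i$ has degree $(-\delta,0)$, and $s_j$ has degree $(-1,\epsilon_j)$, where $\epsilon_j$ is the $j$-th basis vector. The $g_j$ have degree $(-\delta,0)$ because $D=b\delta+1$. The part of degree zero is exactly $A^\circ$. Thus $A^\circ$ is the ring of invariants of a diagonalizable group acting on $C$, and so it is a finitely generated normal domain. The weights that occur in the summand of \eqref{defA} indexed by $(\lambda,t)$ are integers, and they are at least $n(\lambda)+(t-n(\lambda))=t$. Hence $A^\circ$ is positively graded.

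Fix $\lambda=(r,\chi)$ and put $\nu=\nu(\lambda)$. The $\lambda$-summand of \eqref{defA} is the Segre product of the modules
\[
\bigoplus_jQ^\lambda_{r+j\delta}\qquad\text{and}\qquad\bigoplus_j\CC[x]_{j\delta-\nu}.
\]
They are finitely generated, of depth at least two, over $\CC[z]$ and over the $\delta$-th Veronese subring of $\CC[x]$, respectively. This proves the finiteness statement and gives $\dim A^\circ=3+10-1=12$. By the K\"unneth formula \cite[Theorem 4.1.5]{GW}, the local cohomology of the $\lambda$-summand in cohomological degrees below $12$ is the sum, over $j\in\ZZ$, of the following spaces:
\begin{itemize}
\item[(a)] $Q^\lambda_{r+j\delta}\otimes H^{10}_\mm(\CC[x])_{j\delta-\nu}$ and $H^2_\mm(Q^\lambda)_{r+j\delta}\otimes H^{10}_\mm(\CC[x])_{j\delta-\nu}$;
\item[(b)] $H^i_\mm(Q^\lambda)_{r+j\delta}\otimes\CC[x]_{j\delta-\nu}$ for $i=2,3$.
\end{itemize}
In (a), the second factor vanishes unless $j\delta-\nu\le-10$, which forces $j<0$ by \eqref{nu}. Then $r+j\delta<0$, and the first factor vanishes by Proposition \ref{propQ}(i). In (b), the first factor vanishes for $j>0$ by the choice of $\delta$. For $j\le0$ the second factor vanishes unless $j=\nu=0$. In that case $\lambda=0$, and the first factor is $H^i_\mm(Q)^G_0=0$. Hence $A^\circ$ is Cohen--Macaulay.
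\end{proof}

To obtain a standard graded Gorenstein ring we pass to a finite extension. The double cover in the next proof is a known device; see for instance \cite{Ka}.

\begin{lemma}\label{cover}
Every positively graded normal Cohen--Macaulay domain $E$ of dimension at least two has a finite graded extension that is a standard graded normal Gorenstein domain.
\end{lemma}

\begin{proof}
Let $a_1,\dots,a_k$ be homogeneous algebra generators of $E$ of positive degree. For general forms $F_1,\dots,F_k$ in variables $v_1,\dots,v_k$ of degree one, with $\deg F_i=\deg a_i$, set
\[
E'=E[v_1,\dots,v_k]/(F_1-a_1,\dots,F_k-a_k).
\]
The map $F:\mathbb A^k\to\mathbb A^k$ is finite and flat, and $\Spec E'=F^{-1}(\Spec E)$. Thus $E'$ is standard graded, and it is finite and free over $E$. Being a quotient of $E[v]$ by a regular sequence, it is Cohen--Macaulay, and it is Gorenstein if $E$ is. The evaluation map $(F,v)\mapsto F(v)$ is smooth where $v\ne0$, so the preimage of $\Spec E$ in this locus is normal. In characteristic zero, its fibre over a general $F$ is then normal. Hence $E'$ is normal away from the vertex. It is Cohen--Macaulay of dimension at least two and connected, so it is a normal domain.

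Let $\omega$ be the graded canonical module of $E'$. For $j\gg0$, a general element of degree $2j$ of the rank one reflexive module $\Hom(\omega\otimes\omega,E')$ has reduced divisor, by Bertini's theorem on the smooth locus of $\Proj E'$. It defines a multiplication on $E''=E'\oplus\omega(-j)$. This ring is positively graded, Cohen--Macaulay and regular in codimension one, and so it is a normal domain. Multiplication followed by projection to $\omega$ identifies $E''$ with $\Hom_{E'}(E'',\omega)$ up to a shift, so $E''$ is Gorenstein. It remains to apply the first construction to $E''$.
\end{proof}

\section{Segre products}\label{secSegre}

We keep the notation of Section \ref{secA}, and set $R=A^\circ\#\CC[u_1,\dots,u_p]$, where each $u_i$ has degree one.

\begin{theorem}\label{thmR}
The ring $\widehat R$ has no MCM module.
\end{theorem}

We begin by making $R$ finite over the ring $T$ of Section \ref{secT}. Let $W=\bigoplus_tW_t$, where $W_t$ is spanned by the monomials
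\[
x^\alpha u^\gamma\qquad\text{with }|\alpha|=t\text{ and }|\gamma|=D\alpha_0+\alpha_1+\dots+\alpha_9 .
\]
Then $F=\Proj W$ is the smooth scroll $\PP(\Oo(D)\oplus\Oo(1)^{\oplus9})$ over $\PP^{p-1}$. It has dimension $l$, the tautological bundle $\Oo_F(1)$ is very ample, and $W_t=H^0(\Oo_F(t))$. The divisor $\Gamma=\{x_0=0\}$ satisfies
\begin{equation}\label{gamma}
\Gamma\cong\PP^8\times\PP^{p-1},\qquad\Oo_F(1)_{|\Gamma}\cong\Oo(1,1),\qquad\Oo_F(\Gamma)_{|\Gamma}\cong\Oo(1,1-D)=\Oo(1,-b\delta).
\end{equation}
By Proposition \ref{propA}, $R$ is finite over $T_F=\bigoplus_j\CC[z]_j\otimes W_{j\delta}$.

Set $w_0=x_0u_1^D\in W_1$, a section that vanishes on $\Gamma$. Let $o\in F$ be the point at which all the other monomials of $W_1$ vanish, and let $w_1,\dots,w_l\in W_1$ be general sections vanishing at $o$. Then
\[
\pi=(w_0:\dots:w_l):F\longrightarrow\PP^l
\]
is a finite flat morphism, it is \'etale at $o$, and $\pi(o)=(1:0:\dots:0)$. We obtain finite extensions $T\subseteq T_F\subseteq R$. Although $F$ and $R$ depend on $b$, the ring $T$ depends only on $l$ and $\delta$. We use $U$, $\rho$, $P$ and $\zeta_i$ as in Section \ref{secT}. Let $\Rr$ be the sheaf of algebras on $U$ defined by $\widehat R=R\otimes_T\widehat T$. It contains $\rho^*\pi_*\Oo_F$, which is the sheaf defined by $\widehat{T_F}$.

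For $q\in Q^\lambda_t$, put $n=n(\lambda)$ and
\[
\psi_q=q\,s^{e(\lambda)}x_0^{-n},\qquad\widetilde q=\psi_q\,w_0^t .
\]
The space $H^0(\Oo_F(-n\Gamma)(j\delta+t))$ is spanned by the monomials of $W_{j\delta+t}$ that are divisible by $x_0^n$. Since $\psi_q$ has weight zero, \eqref{defA} shows that multiplication by $\psi_q$ is a $T$-linear map
\begin{equation}\label{psi}
\psi_q:\bigoplus_{j\ge0}\CC[z]_j\otimes H^0\bigl(\Oo_F(-n\Gamma)(j\delta+t)\bigr)\longrightarrow R .
\end{equation}
In particular $\zeta_i^j\widetilde q=\psi_q(z_i^jw_0^{j\delta+t})$ lies in $R$ for $j\gg0$. So $\widetilde q$ is a section of $\Rr$ on the neighbourhood $\{w_0\ne0\}$ of $P$.

Since $\pi$ is \'etale at $o$, this point determines a direct factor $\Oo_P$ of the algebra $(\rho^*\pi_*\Oo_F)_{|P}$. Let $\Rr_o$ be the corresponding direct factor of $\Rr_{|P}$.

\begin{lemma}\label{fibre}
The rule $q\mapsto\widetilde q$ defines a ring homomorphism $Q\to H^0(P,\Rr_o)$ that sends $z_i$ to $\zeta_i$.
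\end{lemma}

\begin{proof}
Only multiplicativity needs proof. Let $q\in Q^\lambda_t$ and $q'\in Q^{\lambda'}_{t'}$, and let $J$ be the set of indices $j$ with $e(\lambda)_j+e(\lambda')_j\ge\delta$. Then
\[
s^{e(\lambda)}s^{e(\lambda')}=s^{e(\lambda+\lambda')}\prod_{j\in J}g_j\qquad\text{and}\qquad n(\lambda)+n(\lambda')=n(\lambda+\lambda')+|J| .
\]
Hence $\widetilde q\;\widetilde{q'}=\widetilde{qq'}\,\prod_{j\in J}(g_j/x_0)$. Moreover
\[
\frac{g_j}{x_0}=1+j\,\frac{z_1^bx_1^D}{x_0}=1+j\,\zeta_1^b\Bigl(\frac{x_1u_1}{w_0}\Bigr)^D .
\]
The function $x_1u_1/w_0$ is regular on $F\setminus\{w_0=0\}$ and vanishes at $o$. So $g_j/x_0=1$ in $\Rr_o$.
\end{proof}

The next lemma is where the large weight of $x_0$ is used.

\begin{lemma}\label{poles}
Let $M$ be an MCM $\widehat R$-module, and let $q\in Q^\lambda_{l+1}$. Then $w_0^{\delta-l}\widetilde q$ extends to a section of $\Rr(\delta-l)$ on $U$, and multiplication by this section is a homomorphism $\sigma:\Mm\to\Mm(\delta-l)$ that satisfies \eqref{small}.
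\end{lemma}

\begin{proof}
We may assume $q\ne0$. By \eqref{nu} and the choice of $\delta$, the integer $n=n(\lambda)$ satisfies $1\le n\le l+10\le\delta$. Let $\Jj=\pi_*\Oo_F(-n\Gamma)$, a vector bundle on $\PP^l$. Passing to sheaves in \eqref{psi} and twisting, we get a homomorphism
\[
\psi_q:\rho^*\Jj\longrightarrow\Rr(-l-1).
\]
As $w_0$ vanishes on $\Gamma$, the power $w_0^{\delta+1}$ is a section of $\Jj(\delta+1)$. Its image under $\psi_q$ is the required extension of $w_0^{\delta-l}\widetilde q$.

Fix $\alpha\in M$ and $\beta\in\Hom_{\widehat T}(M,\widehat T)$, and consider the homomorphism
\[
\xi:\rho^*\Jj\longrightarrow\Oo_U(-l-1)=\rho^*\omega_{\PP^l},\qquad\tau\longmapsto\beta(\psi_q(\tau)\alpha).
\]
We have $\beta(\sigma\alpha)=\xi(w_0^{\delta+1})$. By \eqref{sections} and duality for the finite morphism $\pi$, we can write $\xi=\sum_{j\ge0}\xi_j$, with
\[
\xi_j\in\CC[z]_j\otimes\Hom\bigl(\Jj,\omega_{\PP^l}(j\delta)\bigr)=\CC[z]_j\otimes H^0\bigl(F,\omega_F(n\Gamma)(j\delta)\bigr).
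\]

Assume first that $j\le b$. By adjunction and \eqref{gamma}, the restriction of $\omega_F(i\Gamma)(j\delta)$ to $\Gamma$ has degree
\[
-p-(i-1)b\delta+j\delta
\]
on the factor $\PP^{p-1}$. For $i\ge2$ this is negative, so the restriction has no sections. Therefore $H^0(\omega_F(n\Gamma)(j\delta))=H^0(\omega_F(\Gamma)(j\delta))$. This means that $\xi_j$ extends from $\Jj$ to $\pi_*\Oo_F(-\Gamma)$. It can then be evaluated on $w_0$, and
\[
\xi_j(w_0^{\delta+1})=w_0^\delta\,\xi_j(w_0)\in w_0^\delta H^0(\Oo_U(-l)).
\]

The sum of the remaining terms $\xi_j(w_0^{\delta+1})$ lies in $\prod_{j>b}\CC[z]_j\otimes\CC[w]_{j\delta+\delta-l}$. Since $\delta\ge l$, the $\widehat T$-module $H^0(\Oo_U(\delta-l))$ is generated by its component with $j=0$. So this sum belongs to $\mm^bH^0(\Oo_U(\delta-l))$, and \eqref{small} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmR}]
Suppose that $M$ is an MCM $\widehat R$-module. It is also MCM over $\widehat{T_F}$ and over $\widehat T$. Let $\Nn=\Mm\otimes_\Rr\Rr_o$, a direct summand of the vector bundle $\Mm_{|P}$. The ring $\widehat{T_F}$ is a domain, since its associated graded ring is $T_F$. Hence $M$ has full support over $\widehat{T_F}$, and $\Nn\ne0$ by Nakayama's lemma. Thus $N=H^0(P,\Nn)$ is a nonzero finitely generated reflexive module over $\CC[[\zeta_1,\zeta_2,\zeta_3]]$, and
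\[
H^2_\mm(N)=H^1(P,\Nn).
\]
By Lemma \ref{fibre}, $N$ is a module over $Q\otimes_{\CC[z]}\CC[[z]]=\widehat Q$. It is reflexive over this normal domain, because it is torsion-free and satisfies $(S_2)$.

Take $q=y_i^{l+1}$, and let $\sigma$ be the homomorphism of Lemma \ref{poles}. Then $\sigma_{|P}$ preserves $\Nn$ and acts on it as multiplication by $q$. By Proposition \ref{propT}, the element $q^l=y_i^c$ kills $H^2_\mm(N)$. This holds for $i=1,2,3$, which contradicts Proposition \ref{propQ}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{propA} and Lemma \ref{cover}, $A^\circ$ has a finite graded extension $A$ that is a standard graded normal Gorenstein domain of dimension $12$. Given $B$, choose a linear Noether normalization $\CC[u_1,\dots,u_p]\subseteq B$. Then $A\#B$ is a finite extension of $R$. An MCM module over its completion would be an MCM module over $\widehat R$, contrary to Theorem \ref{thmR}.
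\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) Let $B$ be the homogeneous coordinate ring of $Z$. If $\Ee$ were an aCM sheaf on $X\times Z$, then $\bigoplus_tH^0(\Ee(t))$ would be a graded MCM module over $A\#B$, and its completion would contradict Theorem \ref{main}.

(ii) Let $a=\reg M-12$ be the top degree of $H^{12}_\mm(M)$, and let $B=\CC[u_1,\dots,u_p]$ and $L=B(-a-1)$. By the K\"unneth formula, the local cohomology of $M\#L$ below the top cohomological degree is the sum of $H^{12}_\mm(M)\#L$ and $M\#H^p_\mm(L)$. The first module is zero by the choice of $L$. By Theorem \ref{main} the second one cannot be zero. The top degree of $H^p_\mm(L)$ is $a+1-p$, so $\indeg M\le a+1-p$, as claimed.
\end{proof}

\begin{remark}\label{numerical}
Let $X$ be a smooth projective variety of dimension $n\ge2$ with an ample globally generated divisor $H$, and put $\varrho(X)=(K_X^2-2c_2(X))\cdot H^{n-2}/H^n$. For a curve put $\varrho=0$. By \cite[Theorem E]{AC}, the completed section ring of $X$ has no MCM module if $\varrho(X)>n+1$. For a product of varieties of dimensions $n_1$ and $n_2$, with $n=n_1+n_2$, one has
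\[
\varrho(X_1\times X_2)=\frac{n_1(n_1-1)\varrho(X_1)+n_2(n_2-1)\varrho(X_2)}{n(n-1)} .
\]
If both section rings are Cohen--Macaulay, then $\varrho(X_i)\le n_i+1$ by the same theorem, and so $\varrho(X_1\times X_2)<n+1$. Hence this criterion cannot detect a Segre product of Cohen--Macaulay rings. In the proof of Theorem \ref{main}, the numerical obstruction enters only through the auxiliary ring $Q$.
\end{remark}

\end{document}
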